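\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\Z{{\mathbb{Z}}}
\def\F{{\mathbb{F}}}
\def\G{{\mathfrak{G}}}
\def\SL{{\rm SL}}
\newcommand{\pr}[2]{\langle #1,#2^{\vee}\rangle}
\newcommand{\cj}[2]{{}^{#1}{#2}}

\begin{document}

\title{Two generators for Kac--Moody groups of indefinite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Capdeboscq extended Steinberg's two-generation theorem to several families of Kac--Moody groups over finite fields. We show that it holds for every simply connected split Kac--Moody group of irreducible type and rank at least three over $\F_q$, provided that $q\geq 7$ and $q\neq 9$. Nothing else is assumed about the generalized Cartan matrix. In indefinite type, every finite direct power of the group has two generators as well. For $q=4,5,9$ we show that three elements always suffice, and that two suffice for $q=5,9$ unless all entries of the matrix are even.
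\end{abstract}

\maketitle

\section{Introduction}

Let $A=(a_{ij})$ be an indecomposable generalized Cartan matrix of size $m$, and let $\G$ be the simply connected Kac--Moody group functor which Tits~\cite{t} attached to $A$. The number $m$ is called the rank. Let $q$ be a power of a prime $p$ and put $G=\G(\F_q)$. For a commutative $\F_q$-algebra $R$, we write $E(R)$ for the subgroup of $\G(R)$ generated by the root groups, so that $G=E(\F_q)$. The group $G$ is generated by $m$ copies of $\SL_2(\F_q)$. It is a finite Chevalley group if $A$ is of finite type, and a central extension of an arithmetic group if $A$ is of affine type. All other matrices are said to be of indefinite type. For these, Caprace and R\'emy~\cite{cr} proved that $G$ modulo its center is an infinite simple group as soon as $q\geq m\geq 3$.

We are concerned with the least number of elements needed to generate $G$. In finite type this goes back to Steinberg~\cite{s}, who found two generators for each finite simple group of Lie type. No such theorem holds for finitely generated simple groups in general, as Guba~\cite{g} showed. The problem for Kac--Moody groups was taken up by Capdeboscq~\cite{c}. For large $q$, she obtained two generators for the affine groups of rank at least three and for many groups of hyperbolic type. For an arbitrary matrix she gave upper bounds depending on the Dynkin diagram. The affine result is now known for all $q\geq 4$; see Capdeboscq, Kirkina and Rumynin~\cite[Theorem~1.1]{ckr}. To our knowledge, no bound independent of $A$ was available in indefinite type, however large $q$ is. Much more is known about the simple vigorous groups, a class which includes Thompson's group $V$. Bleak, Elliott and Hyde~\cite{beh} proved that those which are finitely generated have two generators, and Bleak, Donoven, Harper and Hyde~\cite{bdhh} recently extended this to their direct powers.

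Our main result is that $G$ is generated by two elements for every indecomposable $A$ with $m\geq 3$ and every $q\geq 7$ other than $9$ (Theorem~\ref{main} and Corollary~\ref{alltypes}). The matrix need not be symmetrizable, and its rank two submatrices need not be of finite type. The same conclusion holds for $q=5$ and $q=9$ if some entry of $A$ is odd. In indefinite type we prove more: under the same conditions, for any $R$, each finite subset of $E(R)$ lies in a subgroup with two generators. It follows that all finite direct powers of $G$ are generated by two elements. For $q=4$, and for $q=5,9$ when all entries of $A$ are even, our argument gives three generators, and we do not know whether two are enough. We do not treat rank two or the fields $\F_2$ and $\F_3$.

The proof hides a whole generating set in a single element, by spreading it along the axis of an element of the Weyl group. This device comes from the embedding theorem of B.~H.~Neumann and H.~Neumann~\cite{nn} and is also used in~\cite{beh}. As in~\cite{s}, an element of the torus separates root elements of different weights. The difficulty is that the torus may act on the root groups through only two characters, whatever the rank, so that most of the factors have to be recovered in another way. For this we adapt the calculus of quotients of Dehn twists used by Korkmaz~\cite[Section~5]{k} in mapping class groups.

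\section{Preliminaries}

Until the end of Section~\ref{sec:main}, we assume that $A$ is of indefinite type, that $m\geq 3$ and that $q\geq 4$. The Weyl group $W$ is then an irreducible Coxeter group which is neither finite nor affine. We write $\cj{g}{u}=gug^{-1}$ and $[g,u]=gug^{-1}u^{-1}$. Our general references are~\cite{kac,m,t}.

Let $Q=\bigoplus\Z\alpha_i$ and $Q^\vee=\bigoplus\Z\alpha_i^\vee$ be the root and coroot lattices, paired by $\pr{\alpha_j}{\alpha_i}=a_{ij}$. Unless we say otherwise, a \emph{root} is a real root. A root $\alpha$ has a coroot $\alpha^\vee$ of the same sign, a reflection $r_\alpha\in W$, and a half-space
$$D(\alpha)=\{\,w\in W : w^{-1}\alpha \mbox{ is positive}\,\}.$$
For two roots we write $\alpha\leq\beta$ if $D(\alpha)\subseteq D(\beta)$. This partial order is preserved by $W$ and reversed by $\alpha\mapsto-\alpha$. We call $\alpha$ and $\beta$ \emph{disjoint} if $\alpha<-\beta$. Recall that, for $\alpha\neq\pm\beta$, the product $r_\alpha r_\beta$ has finite order unless $\alpha$ is comparable with $\beta$ or with $-\beta$ (see~\cite[Chapter~3]{ab}).

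The group $E(R)$ is generated by the root elements $x_\alpha(c)$, $c\in R$, which are additive in $c$. We use the same names for elements and subgroups of $G$ and for their images in $E(R)$. The torus $T=Q^\vee\otimes\F_q^*$ of $G$ acts by
$$\cj{t}{x_\alpha(c)}=x_\alpha(\alpha(t)c),$$
and its elements $h_\beta(\lambda)=\beta^\vee\otimes\lambda$ satisfy $\alpha(h_\beta(\lambda))=\lambda^{\pr{\alpha}{\beta}}$. Each $w\in W$ has lifts in $G$. A lift acts on $T$ as $w$ does, and it conjugates $x_\alpha(c)$ to $x_{w\alpha}(\lambda c)$ for some $\lambda\in\F_q^*$ independent of $c$. We put
$$U_\alpha=x_\alpha(\F_q),\qquad L_\alpha=\langle U_\alpha,U_{-\alpha}\rangle .$$
There is an epimorphism $\SL_2(\F_q)\to L_\alpha$ taking the upper and lower unitriangular groups onto $U_\alpha$ and $U_{-\alpha}$, and ${\rm diag}(\lambda,\lambda^{-1})$ to $h_\alpha(\lambda)$. The group $L_\alpha$ contains a lift $n_\alpha$ of $r_\alpha$. Finally, $W_0$ denotes the kernel of the action of $W$ on $T$. It has finite index in $W$.

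The purpose of the next three lemmas is a criterion for two root groups to commute.

\begin{lemma}\label{pairs}
{\rm (i)} If $\alpha<\beta$, then $\pr{\alpha}{\beta}$ and $\pr{\beta}{\alpha}$ are positive and their product is at least $4$.

{\rm (ii)} If $|\pr{\alpha}{\beta}|\geq 4$, then $\alpha$ is comparable with $\beta$ or with $-\beta$.
\end{lemma}
\begin{proof}
Put $a=\pr{\alpha}{\beta}$ and $a'=\pr{\beta}{\alpha}$. In both parts $\alpha$ and $\beta$ span a plane, on which $r_\beta r_\alpha$ acts nontrivially with determinant $1$ and trace $aa'-2$. This action has finite order exactly when $1\leq aa'\leq 3$ or $a=a'=0$. Part (ii) follows.

Let $\alpha<\beta$ and $w\in D(\alpha)$. Then $w^{-1}\alpha$ and $w^{-1}\beta$ are positive, while $w^{-1}(\alpha-a\beta)$ is negative because $r_\beta\alpha<-\beta$. Hence $a>0$. Since $-\beta<-\alpha$, also $a'>0$. Finally $r_\beta r_\alpha\alpha=-r_\beta\alpha>\beta>\alpha$, so no positive power of $r_\beta r_\alpha$ fixes $\alpha$. Thus $aa'\geq 4$.
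\end{proof}

\begin{lemma}\label{product}
If $\alpha\leq\beta\leq\gamma$ or $\alpha\geq\beta\geq\gamma$, then
$2\pr{\alpha}{\gamma}\geq\pr{\alpha}{\beta}\pr{\beta}{\gamma}$.
\end{lemma}
\begin{proof}
The case $\alpha=\beta$ is clear, and after changing signs we may assume that $\alpha<\beta\leq\gamma$. Keep the notation $a,a'$, and put $\xi=-\alpha$ and $z=a\beta+2\xi$. We have to show that $\pr{z}{\gamma}\leq 0$.

The group $W'=\langle r_\beta,r_\xi\rangle$ acts on $\Z\beta\oplus\Z\xi$ as a Weyl group of rank two with simple roots $\beta$ and $\xi$. We have $\pr{z}{\beta}=0$ and $\pr{z}{\xi}=4-aa'\leq 0$. By~\cite[Proposition~3.12]{kac}, every element of $W'z$ is therefore a nonnegative combination of $\beta$ and $\xi$. The set $C=D(\beta)\cap D(\xi)$ is nonempty, and it meets every coset $W'w$: an element of the coset which is closest in the word metric to a given point of $C$ lies in $C$. Writing $w=uw'$ with $u\in W'$ and $w'\in C$, we see that $w^{-1}z$ is a nonnegative combination of $\alpha_1,\ldots,\alpha_m$ for every $w\in W$.

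Choose $w$ so that $w^{-1}z$ has minimal height. Then $\pr{w^{-1}z}{\alpha_i}\leq 0$ for all $i$. As $r_\beta z=z$, we may replace $w$ by $r_\beta w$, and so we may assume that $w\in D(\beta)\subseteq D(\gamma)$. Then $w^{-1}\gamma^\vee$ is positive, and $\pr{z}{\gamma}=\langle w^{-1}z,w^{-1}\gamma^\vee\rangle\leq 0$.
\end{proof}

\begin{lemma}\label{commute}
Suppose that $\alpha<\gamma<\beta$, $\pr{\alpha}{\gamma}\geq 4$ and $\pr{\beta}{\gamma}\geq 4$. Then $x_\alpha(R)$ commutes with $x_\beta(R)$.
\end{lemma}
\begin{proof}
The pair $\{\alpha,\beta\}$ is prenilpotent. By Tits' commutator relations, it is enough to show that $\eta=\alpha+\beta$ is neither a real nor an imaginary root. The vector $w^{-1}\eta$ is positive for $w\in D(\alpha)$ and negative for $w\notin D(\beta)$. So $\eta$ is not imaginary, and if it is real then $\alpha<\eta<\beta$.

Suppose that it is real. The positive integers $\pr{\alpha}{\eta}$ and $\pr{\beta}{\eta}$ have sum $2$, so $r_\eta\alpha=\alpha-\eta=-\beta$. Hence $\pr{\alpha}{\beta}$ and $\pr{\beta}{\alpha}$ have a common value $a$, and $r_\eta\alpha^\vee=-\beta^\vee$ gives
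$$\alpha^\vee+\beta^\vee=\pr{\eta}{\alpha}\,\eta^\vee=(a+2)\,\eta^\vee .$$
Thus $\pr{\gamma}{\alpha}+\pr{\gamma}{\beta}$ is a positive multiple of $a+2$. But Lemma~\ref{product} gives $2a\geq 4\pr{\gamma}{\beta}$ and $2a\geq 4\pr{\gamma}{\alpha}$, so this sum is at most $a$. This is a contradiction.
\end{proof}

\section{A tree of roots}\label{sec:tree}

In this section we construct a family of roots which are ordered like the oriented edges of a regular tree, and which enclose any prescribed finite set of roots. Reflection subgroups of this kind are studied in~\cite{d}. We use the following theorem of Caprace and R\'emy~\cite[Theorem~14]{cr}: in an irreducible non-affine Coxeter group, for any two non-opposite half-spaces with empty intersection there is a third half-space which meets neither of them.

\begin{lemma}\label{shrink}
Let $\gamma$ and $\alpha$ be roots.

{\rm (i)} There are two disjoint roots which are less than $\gamma$.

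{\rm (ii)} For each $M$ there is a root $\beta<\gamma$ with $\pr{\beta}{\gamma}\geq M$ and $\pr{\gamma}{\beta}\geq M$.

{\rm (iii)} There are disjoint roots $\gamma'\leq\gamma$ and $\alpha'\leq\alpha$.

{\rm (iv)} Some root in the orbit $W_0\alpha$ is less than $\gamma$.
\end{lemma}
\begin{proof}
(i) Since $A$ is of indefinite type, there is $z\in Q$ with $\pr{z}{\alpha_i}\leq-1$ for all $i$, and no positive coroot pairs nonnegatively with all $\alpha_i$ \cite[Theorem~4.3]{kac}. Suppose that no other root is comparable with $\gamma$. By Lemma~\ref{pairs}(ii), $|\pr{\beta}{\gamma}|\leq 3$ for all roots $\beta$. Then the numbers $\langle z,w\gamma^\vee\rangle$ are bounded, and so are the heights in $W\gamma^\vee$. An element of maximal height in this orbit is positive and pairs nonnegatively with all $\alpha_i$, which is impossible.

So some $\beta\neq\gamma$ is comparable with $\gamma$. Replacing $\beta$ by $-r_\gamma\beta$ if necessary, we have $\beta<\gamma$. The theorem of Caprace and R\'emy, applied to $D(\beta)$ and $D(-\gamma)$, gives a root $\varepsilon<\gamma$ disjoint from $\beta$.

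(ii) With $\beta$ and $\varepsilon$ as above, put $\beta'=r_\beta\varepsilon$. Then $\beta'<\beta$, so $\beta'$ is again disjoint from $\varepsilon$. By Lemma~\ref{pairs}(i),
$$\pr{\beta'}{\gamma}=\pr{\varepsilon}{\gamma}-\pr{\varepsilon}{\beta}\pr{\beta}{\gamma}>\pr{\beta}{\gamma},$$
and likewise $\pr{\gamma}{(\beta')}>\pr{\gamma}{\beta}$. Now iterate.

(iii) Let $X$ be the rational span of the roots which are at most $\gamma$. Call a root $\psi$ \emph{good} if $\psi^\vee$ does not vanish on $X$. Let $\psi$ be good, and choose $\gamma_0\leq\gamma$ with $\pr{\gamma_0}{\psi}\neq 0$. By (ii) there is $\gamma_1<\gamma_0$ such that $M=\pr{\gamma_0}{\gamma_1}$ and $M'=\pr{\gamma_1}{\gamma_0}$ are at least $7$. The roots
$$\gamma_2=-r_{\gamma_1}\gamma_0=M\gamma_1-\gamma_0,\qquad \gamma_3=-r_{\gamma_2}\gamma_1=M'\gamma_2-\gamma_1$$
satisfy $\gamma_3<\gamma_2<\gamma_1$. If $|\pr{\gamma_j}{\psi}|\leq 3$ for $j=0,1,2,3$, then these equations force $\psi^\vee$ to vanish on $\gamma_1$ and $\gamma_2$, and hence on $\gamma_0$. So some $\gamma_j$ is comparable with $\psi$ or $-\psi$, by Lemma~\ref{pairs}(ii). Applying (i) to the smaller of the two, we find a root $\eta$ with
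\begin{equation}\label{eqn:eta}
\eta<\gamma,\qquad\mbox{and}\qquad \eta<\psi\ \mbox{ or }\ \eta<-\psi .
\end{equation}
Accordingly $-r_\eta\psi$ or $r_\eta\psi$ is less than $\eta$. Hence $\eta$ and $r_\eta\psi$ lie in $X$, and so does $\psi$.

Some simple root is good because $\pr{\gamma}{\gamma}\neq 0$. If $\alpha_i$ is good, then $\alpha_i\in X$, so its neighbors in the Dynkin diagram are good. Thus $X$ contains $Q$, and every root is good. Take $\psi=\alpha$ in~(\ref{eqn:eta}). If $\eta<-\alpha$, then $\eta$ and $\alpha$ are disjoint. If $\eta<\alpha$, take two disjoint roots less than $\eta$.

(iv) By (iii) there are disjoint roots $\eta\leq\gamma$ and $\eta'\leq-\alpha$. The element $\sigma=r_\eta r_{\eta'}$ satisfies $\sigma(-\eta')=r_\eta\eta'<\eta<-\eta'$. Hence $\sigma^j\alpha\leq\sigma^j(-\eta')<\gamma$ for all $j\geq 1$, and some such power $\sigma^j$ lies in $W_0$.
\end{proof}

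\begin{lemma}\label{family}
Let $\beta_*$ be a root and let $\Psi=\{\psi_1,\ldots,\psi_k\}$ be a set of roots. There are pairwise disjoint roots $\beta_1,\ldots,\beta_k\in W_0\beta_*$ such that $\beta_i\leq\psi_i$ for all $i$ and $\pr{\beta_i}{\beta_j}\leq-8$ for $i\neq j$.
\end{lemma}
\begin{proof}
Disjoint roots remain disjoint when they are replaced by smaller ones. So Lemma~\ref{shrink}(iii), applied to one pair after another, gives pairwise disjoint roots $\theta_i\leq\psi_i$. Choose $\eta_i<\theta_i$ with $\pr{\eta_i}{\theta_i}\geq 32$, and then $\beta_i<\eta_i$ in $W_0\beta_*$. For $i\neq j$ we have $\beta_i<\eta_i<\theta_i<-\beta_j$. Two applications of Lemma~\ref{product} give $-\pr{\beta_i}{\beta_j}\geq\frac14\pr{\eta_i}{\theta_i}\geq 8$.
\end{proof}

Fix such roots, with $k\geq 3$. The root $\beta_*$ and the set $\Psi$ will be specified in Section~\ref{sec:main}. Let $\Gamma$ be the free product of $k$ groups of order two, with generators $r_1,\ldots,r_k$. It acts on the roots and on $T$ through the homomorphism $\Gamma\to W$, $r_i\mapsto r_{\beta_i}$. An element of $\Gamma$ is called even or odd according to the parity of its length. The Cayley graph of $\Gamma$ is a $k$-regular tree, and by a \emph{path} we mean an oriented path in this tree without backtracking.

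To the oriented edge from $g$ to $gr_i$ we attach the root $g\beta_i$. These are the \emph{edge roots}. Reversing an edge changes the sign of its root. Two consecutive edges of a path have roots $-g\beta_i$ and $g\beta_j$ with $i\neq j$. Hence the roots decrease along a path, and both pairings between consecutive ones are at least $8$.

For arbitrary roots $\alpha$ and $\alpha'$, we write $\alpha\ll\alpha'$ if there is a path of three edges whose roots $\gamma_1>\gamma_2>\gamma_3$ satisfy $\alpha\leq\gamma_3$ and $\gamma_1\leq\alpha'$. This relation is preserved by $\Gamma$ and reversed by a change of signs. It persists if $\alpha$ is decreased or $\alpha'$ is increased.

\begin{lemma}\label{tree}
{\rm (i)} If $\alpha\ll\alpha'$, then $x_\alpha(R)$ commutes with $x_{\alpha'}(R)$.

{\rm (ii)} For edge roots $\gamma$ and $\gamma'$, there are $g,g'\in\Gamma$ with $g\gamma\ll\gamma'\ll g'\gamma$.

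{\rm (iii)} For edge roots $\gamma$ and $\gamma'$, there are edge roots $\eta\leq\gamma$, $\eta'\leq\gamma'$ and $\theta$ with $\eta\leq\theta$ and $\eta'\leq\theta$.
\end{lemma}
\begin{proof}
(i) By Lemma~\ref{product}, $\pr{\alpha}{\gamma_2}\geq 4$ and $\pr{\alpha'}{\gamma_2}\geq 4$. So Lemma~\ref{commute} applies.

(ii) As $k\geq 3$, there is a path of at least three edges which begins with the edge of $\gamma'$ and ends with an edge carrying the same letter as that of $\gamma$. The group $\Gamma$ is transitive on the oriented edges with a given letter. This gives $g$, and a change of signs gives $g'$.

(iii) Prolong each of the two edges to a path whose last edge points away from the vertex $1$. The roots of these last edges satisfy $\eta\leq\beta_i$ and $\eta'\leq\beta_j$ for some $i$ and $j$. Take $\theta=-\beta_l$ with $l\neq i,j$.
\end{proof}

We put
$$K=\langle L_{\beta_1},\ldots,L_{\beta_k}\rangle,\qquad N_1=\langle n_{\beta_1},\ldots,n_{\beta_k}\rangle\subseteq K .$$
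Every element of $\Gamma$ has a lift in $N_1$. So $K$ contains $L_\gamma$ for every edge root $\gamma$, and
\begin{equation}\label{eqn:K}
K=\langle L_{g\beta_1},\ldots,L_{g\beta_k}\rangle\qquad\mbox{for every } g\in\Gamma .
\end{equation}
Since $\beta_i\in W_0\beta_*$, the roots $\beta_i$ and $\beta_*$ define the same character of $T$, and $h_{\beta_i}=h_{\beta_*}$. Moreover, even elements of $\Gamma$ act trivially on $T$ and odd elements act as $r_{\beta_*}$. Let $\omega$ be a generator of $\F_q^*$ and put $h=h_{\beta_*}(\omega)$. Then, for every edge root $\gamma$,
\begin{equation}\label{eqn:h}
h=h_\gamma(\omega^{\pm1})\in L_\gamma\qquad\mbox{and}\qquad\gamma(h)=\omega^{\pm2}.
\end{equation}
Note that $\omega^2\neq 1$ and $\F_p[\omega^2]=\F_q$, because $q\geq 4$.

\section{Subgroups containing root groups}

Let $H$ be any subgroup of $E(R)$. In this section we give three ways of producing new elements of $H$ from known ones. We then show how to replace certain triples of generators by pairs.

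\begin{lemma}\label{opposite}
Let $\gamma\ll\varepsilon$ be edge roots. Suppose that $H$ contains $U_\gamma$ and all commutators $[y,z]$ with $y\in U_{-\gamma}$ and $z\in U_\varepsilon$. Then $H$ contains $U_\varepsilon$.
\end{lemma}
\begin{proof}
By~(\ref{eqn:h}) and the identity
$$\begin{pmatrix}1&0\\1&1\end{pmatrix}\begin{pmatrix}1&\lambda^{-1}-1\\0&1\end{pmatrix}
=\begin{pmatrix}1&1-\lambda\\0&1\end{pmatrix}\begin{pmatrix}1&0\\ \lambda^{-1}&1\end{pmatrix}
\begin{pmatrix}\lambda&0\\0&\lambda^{-1}\end{pmatrix},$$
there are $x,x'\in U_\gamma$ and $y,y'\in U_{-\gamma}$ with $yx=x'y'h$. Let $z\in U_\varepsilon$ and $z'=\cj{h}{z}$. We conjugate $z$ by both sides. Since $x$ and $x'$ centralize $U_\varepsilon$, the result is
$$[y,z]\,z=\cj{x'}{[y',z']}\;z' .$$
Therefore $z'z^{-1}\in H$. As $\varepsilon(h)\neq 1$, every element of $U_\varepsilon$ has this form.
\end{proof}

\begin{lemma}\label{mirror}
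Let $\delta\ll\varepsilon$ be edge roots. If $H$ contains $U_\delta$, $L_\varepsilon$ and $U_{r_\delta\varepsilon}$, then $H$ contains $L_\delta$.
\end{lemma}
\begin{proof}
The group $B=h_\delta(\F_q^*)U_\delta$ normalizes $U_\varepsilon$, and $L_\delta=B\cup U_\delta n_\delta B$. So a conjugate of $U_\varepsilon$ under $L_\delta$ is either $U_\varepsilon$ or a conjugate of $U_{r_\delta\varepsilon}$ under $U_\delta$. All of these lie in $H$.

Let $y\in U_{-\delta}$. Since $-\varepsilon\ll-\delta$, the element $y$ centralizes $U_{-\varepsilon}$. Hence $\cj{y}{L_\varepsilon}\subseteq H$, and so $[y,h]=(\cj{y}{h})h^{-1}\in H$ by~(\ref{eqn:h}). As $\delta(h)\neq 1$, these commutators exhaust $U_{-\delta}$.
\end{proof}

We call an element $u\in E(R)$ \emph{bounded} if there are edge roots $\gamma^-\leq\gamma^+$ such that $u$ is a product of elements $x_\alpha(c)$ with $\gamma^-\leq\alpha\leq\gamma^+$. We refer to $\gamma^-$ and $\gamma^+$ as a lower and an upper bound of $u$. The next proof follows the treatment of the elements $XY^{-1}$ in~\cite[Section~5]{k}, with the relation $\ll$ in place of disjointness of curves.

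\begin{lemma}\label{differences}
Let $Y$ be a set of bounded elements which is closed under inversion, and let $P=\langle K,Y\rangle$. If $H$ contains $K$ and $\cj{u}{K}$ for all $u\in Y$, then $H$ contains $[P,P]$.
\end{lemma}
\begin{proof}
The hypotheses remain true, and $P$ does not change, if we add the groups $U_{\pm\beta_i}$ to $Y$ and close $Y$ under conjugation by $N_1$. Then $P=\langle Y\rangle$. Write $u\sim u'$ if $u,u'\in Y$ are conjugate under $N_1$, and let $\Delta$ be the group generated by all $u(u')^{-1}$ with $u\sim u'$. If $u'=\cj{\nu}{u}$ with $\nu\in N_1$, then $u(u')^{-1}=(\cj{u}{\nu})\nu^{-1}\in H$. Thus $\Delta\subseteq H$.

We claim that $\Delta$ is normal in $P$. Let $x\in Y$, and let $b\in\Delta$ be a product of root elements whose roots are all at most one edge root $\theta$. By Lemma~\ref{tree}(ii), some $x'\sim x$ has a lower bound $\gamma$ with $\theta\ll\gamma$. Then $x'$ commutes with $b$, so that
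$$xbx^{-1}=\big(x(x')^{-1}\big)\,b\,\big(x(x')^{-1}\big)^{-1}\in\Delta .$$
It remains to write each generator $u(u')^{-1}$ as a product of such elements $b$. Apply Lemma~\ref{tree}(iii) to lower bounds of $u$ and $u'$, obtaining $\eta$, $\eta'$ and $\theta$. Choose $u_1\sim u$ and $u_2\sim u$ with upper bounds less than $\eta$ and $\eta'$, respectively. In the product
$$u(u')^{-1}=(uu_1^{-1})\,(u_1u_2^{-1})\,(u_2(u')^{-1}),$$
the roots in the three factors are at most the upper bound of $u$, the root $\theta$ and the upper bound of $u'$, respectively. The claim follows.

For any $x,u\in Y$, some $x'\sim x$ commutes with $u$, and $x'$ has the same image as $x$ in $P/\Delta$. Hence $P/\Delta$ is abelian.
\end{proof}

\begin{lemma}\label{pack}
Let $V$ be a finite abelian $p$-subgroup of $E(R)$ normalized by $t\in T$. Let $v\in V$, and let $n\in E(R)$ commute with $t$. Then $\langle t,v,n\rangle$ is generated by two elements.
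\end{lemma}
\begin{proof}
The order of $t$ is prime to $p$, so $V=C_V(t)\times[V,t]$. Write $v=v'v''$ accordingly, and let $J=\langle tv',v''n\rangle$. The elements $t$ and $v'$ commute and have coprime orders, so both lie in $J$. Hence $J$ contains $[v''n,t]=[v'',t]$. The map $u\mapsto[u,t]$ is a permutation of the finite group $[V,t]$ and sends $J\cap[V,t]$ into itself. Therefore $v''\in J$, and so $t,v,n\in J$. Conversely, $[v'',t]=[v,t]$, so the same argument shows that $v''$ and $v'$ lie in $\langle t,v,n\rangle$.
\end{proof}

\section{The groups $G$ and $E(R)$}\label{sec:main}

Let $R_0$ be a finite-dimensional $\F_q$-subspace of $R$ containing $1$, and let $E_0$ be the subgroup generated by all $x_\alpha(R_0)$. Every finite subset of $E(R)$ lies in such a subgroup. The group $E_0$ is perfect, because $[h_\alpha(\omega),x_\alpha(c)]=x_\alpha((\omega^2-1)c)$. In this section we construct elements $t,n,v\in E_0$ to which Lemma~\ref{pack} applies. We prove that they generate $E_0$, with the help of one more root element in case (III) below. We recover first one group $L_\beta$, then the group $K$, and then all of $E_0$.

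We begin with $t$. There are three cases, and in each of them we choose two simple roots $\alpha_*$ and $\beta_*$.
\begin{itemize}
\item[(I)] $q\geq 7$ and $q\neq 9$. Put $\alpha_*=\beta_*=\alpha_1$.
\item[(II)] $q\in\{5,9\}$ and some $a_{ij}$ is odd. Put $\alpha_*=\alpha_i$ and $\beta_*=\alpha_j$.
\item[(III)] All other cases with $q\geq 4$. Put $\alpha_*=\beta_*=\alpha_1$.
\end{itemize}
Let $t=h_{\alpha_*}(\omega)$ and $\mu=\beta_*(t)$. In cases (I) and (III) we have $\mu=\omega^2$, and in case (II) $\mu$ generates $\F_q^*$. So $\F_p[\mu]=\F_q$ in all cases.

In cases (I) and (II), \emph{$\mu^{-1}$ is not a Galois conjugate of $\mu$ over $\F_p$}. In case (II), this is because $\mu^{-1}\neq\mu$ if $q=5$, and $\mu^{-1}\neq\mu,\mu^3$ if $q=9$. In case (I), conjugacy would mean that $q-1$ divides $2(p^j+1)$ for some $p^j\leq q/p$. For $p=2$ this gives $q-1\leq q/2+1$, and for odd $p$ it gives $q(p-2)\leq 3p$. Both are excluded.

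In cases (I) and (II), we call a root $\alpha$ \emph{admissible} if $\alpha(t)$ is not a Galois conjugate of $\mu$. In case (III), all roots are admissible. In every case,
\begin{equation}\label{eqn:adm}
\mbox{if $\alpha(t)\alpha'(t)=1$, then $\alpha$ or $\alpha'$ is admissible.}
\end{equation}
We carry out the construction of Section~\ref{sec:tree} with this $\beta_*$ and with
$$\Psi=\{\,\pm\alpha_i,\ \pm r_{\alpha_*}\alpha_i : 1\leq i\leq m\,\},$$
and we write $\beta=\beta_1$.

Next we define $n$. Choose a reduced word of even length in $r_1,\ldots,r_k$ of the form
$$f=r_2r_3r_1\,(b_1b_1'b_1r_1)(b_2b_2'b_2r_2)\cdots(b_kb_k'b_kr_k)\,f',$$
where $b_i$ and $b_i'$ are letters, and where each word $r_ir_j$ with $i\neq j$ occurs in $f'$ both at an even and at an odd position. This is possible since $k\geq 3$. Let $r_l$ be different from the last letter of $f$, and put
$$\tau=r_3r_2r_1\,f\,r_l\,f^{-1}.$$
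This word is reduced and has even length. It begins with $r_3$ and ends with $r_1r_3r_2$. Let $n\in N_1$ be a lift of $\tau$. Since $\tau$ is even, $n$ commutes with $t$.

Let $\ell$ be the axis of $\tau$, the bi-infinite path through the vertices $\tau^j$, $j\in\Z$, in increasing order. The edge from $1$ to $r_1$, whose root is $\beta$, does not lie on $\ell$. We call an edge of $\ell$ \emph{odd} if its initial vertex is odd. The root of an odd edge takes the value $\mu^{-1}$ at $t$, and so does $-\beta$. These roots are therefore admissible.

We call a root \emph{forward} if it lies between the roots of two edges of $\ell$, equality being allowed. Each $\psi\in\Psi$ satisfies $\beta_j\leq\psi\leq-\beta_i$ for some $i\neq j$, because $\Psi=-\Psi$. If $g$ is the middle vertex of an occurrence of $r_ir_j$ on $\ell$, then $g\psi$ is forward. So we can choose an even element $g_\psi$ and an odd element $g_\psi'$ for which $g_\psi\psi$ and $g_\psi'\psi$ are forward. Let $(\delta_1,c_1),\ldots,(\delta_s,c_s)$ be a list of the following pairs:
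\begin{itemize}
\item $(\delta,1)$, where $\delta$ is the root of an odd edge of $\ell$ between $1$ and $\tau$;
\item $(\delta,c)$, where $c\in R_0$ and $\delta$ is an admissible root of the form $g_\psi\psi$ or $g_\psi'\psi$.
\end{itemize}
All $\delta_i$ are forward and admissible.

Consider the path which goes from $r_1$ to $1$ and then follows $\ell$, and the paths which follow $\ell$ up to $\tau^j$ and then turn to $\tau^jr_1$. They show that $\tau^j\beta\ll-\beta$ for all $j\geq 1$. Together with $\ell$ itself, they also show that there is an integer $d\geq 1$ such that
\begin{equation}\label{eqn:d}
\tau^j\delta_i\ll\delta_{i'},\qquad \tau^j\delta_i\ll-\beta,\qquad \tau^j\beta\ll\delta_i
\end{equation}
for all $j\geq d$ and all $i,i'\in\{1,\ldots,s\}$.

We can now define $v$. Extend the list by $(\delta_0,c_0)=(-\beta,1)$ and $(\delta_{s+1},c_{s+1})=(\beta,1)$. For $0\leq i\leq s+1$, put
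$$\varepsilon_i=\tau^{2di}\delta_i,\qquad z_i=n^{2di}\,x_{\delta_i}(c_i)\,n^{-2di},\qquad V_i=x_{\varepsilon_i}(\F_qc_i).$$
Then $z_i\in V_i$, and $\varepsilon_j\ll\varepsilon_i$ for $j>i$. So $V=V_0V_1\cdots V_{s+1}$ is a finite abelian group of exponent $p$ normalized by $T$. Let
$$v=z_0z_1\cdots z_{s+1}.$$
For the rest of the section, $H$ denotes $\langle t,v,n\rangle$ in cases (I) and (II), and $\langle t,v,n,x_\beta(1)\rangle$ in case (III). It is a subgroup of $E_0$.

\begin{lemma}\label{first}
The group $L_\beta$ and the element $z_1z_2\cdots z_s$ are contained in $H$.
\end{lemma}
\begin{proof}
Conjugation by $t$ makes $V$ a module over a polynomial ring over $\F_p$, and $H\cap V$ is a submodule. The submodule $V_i$ is annihilated by the minimal polynomial of $\varepsilon_i(t)$. In cases (I) and (II), the minimal polynomial of $\varepsilon_{s+1}(t)=\mu$ is coprime to those of $\varepsilon_0(t),\ldots,\varepsilon_s(t)$, by admissibility. A suitable polynomial therefore maps $v$ to $z_{s+1}$, so $z_{s+1}\in H$. In case (III) this holds by the definition of $H$. Since $\F_p[\mu]=\F_q$, we get $V_{s+1}\subseteq H$. Conjugating by a power of $n$ gives $U_\beta\subseteq H$.

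Now $z_0z_1\cdots z_s\in H$. Put $V'=V_1\cdots V_s$. Since $\F_p[\mu^{-1}]=\F_q$, for each $y\in U_{-\beta}$ there is $u\in V'$ with $yu\in H$. Put $\varepsilon=-\tau^d\beta$. Conjugating by $n^d$, we see that for each $z\in U_\varepsilon$ there is $u'\in n^dV'n^{-d}$ with $zu'\in H$. The roots occurring in $u$ and $u'$ are $\tau^{2id}\delta_i$ and $\tau^{(2i+1)d}\delta_i$ with $1\leq i\leq s$. By~(\ref{eqn:d}), $u$ and $u'$ commute with each other, with $y$ and with $z$. Hence
$$[y,z]=[yu,zu']\in H .$$
As $\beta\ll\varepsilon$, Lemma~\ref{opposite} gives $U_\varepsilon\subseteq H$, and so $U_{-\beta}\subseteq H$. In particular $z_0\in H$, which proves the second assertion.
\end{proof}

For $1\leq i\leq s$, put $v_i=z_iz_{i+1}\cdots z_s$ and $\gamma_i=\tau^{(2i-1)d}\beta$. Put also $v_{s+1}=1$.

\begin{lemma}\label{split}
Let $\gamma\leq\gamma_i$ be a root with $L_\gamma\subseteq H$. Then $H$ contains $v_iL_\gamma v_i^{-1}$ and $v_i^{-1}L_\gamma v_i$.
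\end{lemma}
\begin{proof}
By~(\ref{eqn:d}), we have $\gamma\ll\varepsilon_j$ for $1\leq j<i$, and $\varepsilon_j\ll-\gamma$ for $i\leq j\leq s$. The first relation shows that $v_i^{\pm1}$ conjugates $U_\gamma$ in the same way as $v_1^{\pm1}$, which belongs to $H$. The second shows that $v_i$ centralizes $U_{-\gamma}$.
\end{proof}

\begin{corollary}\label{odd}
If $\delta$ is the root of an odd edge of $\ell$, then $U_\delta\subseteq H$.
\end{corollary}
\begin{proof}
By Lemma~\ref{first}, $L_{\gamma_i}\subseteq H$ for all $i$. Lemma~\ref{split} and~(\ref{eqn:h}) give $[v_i,h]\in H$. As $V$ is abelian, $[z_i,h]=[v_i,h][v_{i+1},h]^{-1}$ lies in $H$. Let $(\delta_i,c_i)$ be a pair of the first kind in our list. By~(\ref{eqn:h}), $[z_i,h]=x_{\varepsilon_i}(\lambda)$ for some $\lambda\in\F_q^*$. The conjugates of this element by powers of $h$ generate $U_{\varepsilon_i}$, because $\F_p[\omega^2]=\F_q$. Every $\delta$ as in the statement is the image of such an $\varepsilon_i$ under a power of $\tau$.
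\end{proof}

\begin{lemma}\label{second}
The group $K$ is contained in $H$.
\end{lemma}
\begin{proof}
Let $W_H$ be the group of those elements of $W$ which have a lift in $H$. It permutes the roots $\gamma$ with $U_\gamma\subseteq H$, and it contains $r_\gamma$ whenever $L_\gamma\subseteq H$. In this proof we use the same names for elements of $\Gamma$ and their images in $W$. Thus $\tau,r_1\in W_H$.

Put $g=r_3r_2r_1$, and let $I$ be the segment of $\ell$ from $g$ to $\tau$. It spells the palindrome $fr_lf^{-1}$. Its middle edge starts at $gf$, so it is odd. Its root is $\delta=gf\beta_l$, and
$$r_\delta=gfr_lf^{-1}g^{-1}=\tau g^{-1}=\tau r_1r_2r_3 .$$
Since $-\beta=r_1\beta$, we get
$$r_\delta(-\beta)=\tau r_1\,(r_2r_3r_1\beta).$$
The word $\tau$ ends with $r_1r_3r_2$, so the edge from $r_2r_3r_1$ to $r_2r_3$ is an odd edge of $\ell$. Its root is $r_2r_3r_1\beta$. By Corollary~\ref{odd}, $H$ therefore contains $U_\delta$ and $U_{r_\delta(-\beta)}$. The path from $r_1$ to $gfr_l$ shows that $\delta\ll-\beta$. Lemma~\ref{mirror}, with $\varepsilon=-\beta$, now gives $L_\delta\subseteq H$. Hence $r_\delta\in W_H$.

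The element $\tau g^{-1}$ reflects $I$ in its middle edge. So it takes each odd edge of $I$ to the reverse of an odd edge of $I$. By Corollary~\ref{odd} again, $L_\gamma\subseteq H$ whenever $\gamma$ is the root of an odd edge of $I$.

Consider the even vertices $g_0=gr_2r_3r_1$ and $g_i=g_{i-1}b_ib_i'b_ir_i$ of $I$, where $1\leq i\leq k$. The second and the fourth of the edges between $g_{i-1}$ and $g_i$ are odd. The reflection in the root of the second is $\sigma_i=g_{i-1}b_ib_i'b_ig_{i-1}^{-1}$, so $\sigma_i\in W_H$. It takes the root $g_{i-1}b_ib_i'b_i\beta_i$ of the fourth to $g_{i-1}\beta_i$. Hence $L_{g_{i-1}\beta_i}\subseteq H$, and
$$g_ig_{i-1}^{-1}=\sigma_i\,(g_{i-1}r_ig_{i-1}^{-1})\in W_H .$$
It follows that $g_0g_{i-1}^{-1}\in W_H$, and so $L_{g_0\beta_i}\subseteq H$ for every $i$. By~(\ref{eqn:K}), these groups generate $K$.
\end{proof}

\begin{theorem}\label{main}
Let $A$ be an indecomposable generalized Cartan matrix of indefinite type and of size at least three. Suppose that $q\geq 7$ and $q\neq 9$, or that $q\in\{5,9\}$ and $A$ has an odd entry. Then $G$ is generated by two elements. More generally, for every commutative $\F_q$-algebra $R$, each finite subset of $E(R)$ lies in a subgroup generated by two elements. In the remaining cases with $q\geq 4$, both statements hold with three elements.
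\end{theorem}
\begin{proof}
By Lemma~\ref{pack}, $H$ is generated by two elements in cases (I) and (II), and by three in case (III). So it is enough to prove that $H=E_0$. The statement about $G$ is the case $R=R_0=\F_q$.

Let $1\leq i\leq s$ and $g=\tau^{(2i-1)d}r_1$. Then $g\beta_1=-\gamma_i$, and $g\beta_j<\gamma_i$ for $j\neq 1$. By~(\ref{eqn:K}), $K$ is generated by groups $L_\gamma$ with $\gamma\leq\gamma_i$. Lemmas~\ref{split} and~\ref{second} now show that $H$ contains $K$, $v_iKv_i^{-1}$ and $v_i^{-1}Kv_i$. The elements $v_i^{\pm1}$ are bounded, since the roots $\varepsilon_1,\ldots,\varepsilon_s$ are forward. By Lemma~\ref{differences}, $H$ contains the commutator subgroup of
$$P=\langle K,v_1,\ldots,v_s\rangle=\langle K,z_1,\ldots,z_s\rangle\subseteq E_0 .$$
As $E_0$ is perfect, it remains to see that $P=E_0$.

Since $n\in K$, the group $P$ contains $x_{\delta_i}(c_i)$ for $1\leq i\leq s$. For $\psi\in\Psi$, the roots $g_\psi\psi$ and $g_\psi'\psi$ take the same values at $t$ as $\psi$ and $r_{\beta_*}\psi$, respectively. Conjugating by $N_1$, we conclude that $x_\psi(R_0)\subseteq P$ whenever $\psi$ or $r_{\beta_*}\psi$ is admissible.

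This applies to $\psi=\pm\alpha_*$. Indeed, in cases (I) and (III) we have $r_{\beta_*}\psi=-\psi$, and we use~(\ref{eqn:adm}). In case (II), $\psi(t)=\omega^{\pm2}$ is a square while $\mu$ is not. Hence $L_{\alpha_*}\subseteq P$.

Finally, let $\psi=\pm\alpha_j$. Both $\psi$ and $r_{\alpha_*}\psi$ belong to $\Psi$. Since $r_{\alpha_*}$ inverts $t$, one of them is admissible by~(\ref{eqn:adm}). As $n_{\alpha_*}\in P$, we get $x_\psi(R_0)\subseteq P$ in either case. Thus $P$ contains all $x_{\pm\alpha_j}(R_0)$, and with them a lift of every element of $W$. Therefore $P=E_0$, and the proof is complete.
\end{proof}

\section{Other types, direct powers and polynomial rings}

We end with three consequences of Theorem~\ref{main}. The first combines it with the known results in finite and affine type.

\begin{corollary}\label{alltypes}
Let $A$ be any indecomposable generalized Cartan matrix of size at least three. Suppose that $q\geq 7$ and $q\neq 9$, or that $q\in\{5,9\}$ and $A$ has an odd entry. Then the least number of generators of $\G(\F_q)$ is two.
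\end{corollary}
\begin{proof}
The group is not cyclic. In finite type it is a perfect central extension of a simple group which has two generators by~\cite{s}, and any lifts of these generate it. In affine type it has two generators for all $q\geq 4$ by~\cite[Theorem~1.1]{ckr}. In indefinite type we apply Theorem~\ref{main}.
\end{proof}

Wiegold and Wilson~\cite{ww} showed that the direct powers of a finitely generated infinite simple group need at most one generator more than the group itself. For the two-generator groups of Theorem~\ref{main}, the extra generator is never needed.

\begin{corollary}
Let $A$ be indecomposable, of indefinite type and of size at least three, and let $j\geq 1$. Then $G^j$ is generated by three elements if $q\geq 4$, and by two if $q$ is as in Corollary~$\ref{alltypes}$.
\end{corollary}
\begin{proof}
Let $R$ be the product of $j$ copies of $\F_q$. The group $E(R)$ is generated by the finitely many elements $x_{\pm\alpha_i}(c)$, and the $j$ projections $R\to\F_q$ map it onto $G^j$.
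\end{proof}

\begin{corollary}
Let $A$ be indecomposable, simply laced and of indefinite type, and let $q\geq 5$. Then $E(R)$ is generated by two elements for every finitely generated commutative $\F_q$-algebra $R$.
\end{corollary}
\begin{proof}
The matrix $A$ has size at least three and has an entry $a_{ij}=-1$. By Theorem~\ref{main}, it suffices to show that $E(R)$ is finitely generated. Let $R_0$ be a finite-dimensional subspace which contains $1$ and generates $R$. The group $E_0$ is generated by the finite groups $x_{\pm\alpha_l}(R_0)$, $1\leq l\leq m$. All roots lie in one $W$-orbit, and
$$[x_{\alpha_i}(c),x_{\alpha_j}(c')]=x_{\alpha_i+\alpha_j}(\pm cc').$$
So the elements $c$ such that $x_\alpha(c)\in E_0$ for all $\alpha$ form a subring containing $R_0$. Hence $E_0=E(R)$.
\end{proof}

\noindent
{\bf Remark.} In particular, for $q\geq 5$ the elementary group of type $E_{10}$ over $\F_q[X_1,\ldots,X_j]$ has two generators for every $j$. This has no analogue in finite type. There the elementary group over this ring maps onto the direct product of $q^j$ copies of the finite group $G$, so the number of generators it needs tends to infinity with $j$.

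\end{document}
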